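# The Hadronic Energy Spectrum in Charmless Semileptonic B Decays to All Orders in 1/m

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the hadronic energy spectrum of $B\to X_u\ell\bar\nu$, between its partonic endpoints, to all orders in the inverse $b$ quark mass at tree level. Previous calculations stop at fifth order. The spectrum is a cubic polynomial plus a series of inverse powers of the energy. We give the cubic exactly, in terms of operators of dimension at most seven, and give a closed formula for every coefficient of the series. Each operator in the series contains the colour current or at least two gluon field strengths. The one-current and two-gluon terms are evaluated explicitly at all orders.

*1. Introduction.* Inclusive determinations of $V_{ub}$ rely on regions of phase space where the much larger $b\to c$ rate is absent. One such region is $E_X<M_D$, with $E_X$ the energy of the final hadrons. The operator product expansion (OPE) [1] applies there, but the energy released to the hadrons is much smaller than the $b$ quark mass $m$. High orders of the expansion therefore matter more than in the total width.

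Bouzas and Zappalà [2] proposed this region and studied the spectrum at order $1/m^2$. Falk, Luke and Savage [3] corrected their result. The tree-level hadronic tensor was then computed at orders $1/m^3$ [4], $1/m^4$ [5] and $1/m^5$ [6], the highest order we know of. The method of [5,6] can be iterated, but each order needs a new operator basis and a new reduction to it. Radiative corrections are known to order $\alpha_s^3$ at leading power [7] and to order $\alpha_s$ at $1/m^2$ [8].

In this letter we treat all orders in $1/m$ at once. The results are the exact polynomial part (15), the general inverse-power coefficient (16), and the explicit all-order kernels (19) and (21). We use the Hadamard–DeWitt form of the propagator [9]. Its first terms in a gluon field, and its expansion near the light cone, are known from [10]. The absence of logarithms in instanton fields goes back to [11], and inclusive widths were analysed through coordinate-space singularities in [12]. The connection between infrared-sensitive terms and four-quark operators is discussed in [13].

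*2. Hadronic spectrum.* We neglect the $u$ quark and lepton masses and work in the $B$ rest frame, $v=(1,\mathbf 0)$. Let $q$ be the momentum of the lepton pair, $P_{L,R}=(1\mp\gamma_5)/2$ and $J_\mu=\bar u\gamma_\mu P_Lb$. Define

$$E=m-q_0=E_X-(M_B-m),\qquad W_{\mu\nu}(x)=\frac{\langle B|J^\dagger_\mu(x)J_\nu(0)|B\rangle}{2M_B}.$$

With $\Gamma_0=G_F^2|V_{ub}|^2m^5/192\pi^3$, integration over the leptons at fixed $q$ gives

$$\Phi(E)\equiv\frac{m^5}{16\Gamma_0}\frac{d\Gamma}{dE_X}=4\pi\!\int\!\frac{d^3q}{(2\pi)^3}\,\theta(q^2)(q^\mu q^\nu-q^2g^{\mu\nu})\!\int\! d^4x\,e^{-iqx}W_{\mu\nu}(x).\tag{1}$$

If $E_X<M_B/2$, every hadronic state has $|\mathbf q|\le E_X<q_0$. The step function can then be dropped, and the $\mathbf q$ integral puts both currents at the same point in space:

$$\Phi(E)=4\pi\int dt\,e^{-iq_0t}\,(g^{\mu\nu}\Box-\partial^\mu\partial^\nu)W_{\mu\nu}(x)\Big|_{x=tv}.\tag{2}$$

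This identity is exact in QCD and covers the whole region below the charm threshold. In the tree-level OPE the hadronic tensor is supported at $|\mathbf q|=E$, so (2) holds term by term for $0<E<m/2$. From now on we work in this interval and at tree level. All series are understood order by order in operator dimension.

We set $D_\mu=\partial_\mu-iA_\mu$, $\Pi_\mu=iD_\mu$, $[\Pi_\mu,\Pi_\nu]=iG_{\mu\nu}$ and $\sigma G=\sigma^{\mu\nu}G_{\mu\nu}$. The colour current is $j_\nu=D^\mu G_{\mu\nu}$. The sign of the dual tensor is fixed by

$$\gamma_\mu\,\sigma G=2iG_{\mu\nu}\gamma^\nu+2\tilde G_{\mu\nu}\gamma^\nu\gamma_5,\qquad \sigma G\,\gamma_\mu=-2iG_{\mu\nu}\gamma^\nu+2\tilde G_{\mu\nu}\gamma^\nu\gamma_5 .\tag{3}$$

At tree level $u(x)\bar u(0)$ is replaced by the cut propagator $S(x,0)$ in the gluon field of the meson, with $t\to t-i0$. Write $P_LS=(i/2\pi^2)\not{s}\,P_R$, where the $s_\alpha(x)$ are colour matrices. Then

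$$J^\dagger_\mu(x)J_\nu(0)\to\frac{i}{2\pi^2}\,\bar b(x)\gamma_\mu\not{s}\,\gamma_\nu P_L\,b(0).\tag{4}$$

The second derivatives in (2) can be removed by the equations of motion. Since $\partial^\nu J_\nu=-im\,\bar uP_Rb$, the differential operator turns the bilinear in (4) into $m^2\,\bar b\not{s}P_Rb-2\Box(\bar b\not{s}P_Lb)$. The squared Dirac equations and (3) give

$$-D^2s_\nu=(iG-\tilde G)_{\alpha\nu}s^\alpha,\qquad -(D^2\bar b)\gamma^\alpha P_L=\bar b\left[m^2\gamma^\alpha+(iG+\tilde G)^{\alpha\nu}\gamma_\nu\right]P_L.\tag{5}$$

The dual tensors cancel in the sum, leaving

$$m^2\,\bar b\not{s}(P_R+2P_L)b+4i\,\bar b\,G^{\alpha\nu}s_\alpha\gamma_\nu P_Lb-4(D^\mu\bar b)(D_\mu\!\not{s})P_Lb .$$

In the gauge $x\cdot A=0$, Taylor series about the origin are covariant. Total derivatives have no forward matrix element, so the derivatives of $\bar b$ can be integrated by parts. Denote $\langle O\rangle=\langle B|\bar b\,O\,b|B\rangle/2M_B$, with full QCD fields and states, and let $\kappa=\Pi-mv$. We obtain

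$$\Phi(E)=\frac{2i}{\pi}\int dt\,e^{iEt}F[s](t),\tag{6}$$

$$F[s](t)=\Big\langle m^2e^{it\kappa_0}\!\not{s}\,(P_R+2P_L)+4iG^{\alpha\nu}e^{it\kappa_0}s_\alpha\gamma_\nu P_L-4i\Pi^\mu e^{it\kappa_0}(D_\mu\!\not{s})P_L\Big\rangle .\tag{7}$$

Here $s_\alpha$ and $D_\mu s_\alpha$ are evaluated at $x=tv$ and expanded in operators at the origin. No expansion in $1/m$ has been made. Terms of $F$ that are polynomial in $t$ contribute only at $E=0$, so we need only the singular part of $s_\alpha$.

Let $H=\not{D}^{\,2}=D^2-\frac12\sigma G$ and define, following [9],

$$(n+x\cdot D)a_n=-Ha_{n-1},\qquad U=\sum_{n\ge0}\frac{(x^2)^n\,a_{n+1}}{4^{n+1}n!},\tag{8}$$

with $a_0$ the straight Wilson line. For $x^2\ne0$,

$$H\left[\frac{a_0}{x^2}+U\ln(-x^2)\right]=\frac{Ha_0+4(1+x\cdot D)U}{x^2}+(HU)\ln(-x^2).$$

The numerator is divisible by $x^2$, by the equation for $a_1$. Also $HU=0$, because

$$H\left[(x^2)^na_{n+1}\right]=(x^2)^nHa_{n+1}-4n(x^2)^{n-1}Ha_n$$

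makes the sum telescope. It follows that

$$\not{s}\,P_R=-\tfrac12\not{D}\left[\frac{a_0}{x^2}+U\ln(-x^2)\right]P_R+\text{power series}.\tag{9}$$

Indeed, at each operator dimension the Euclidean propagator differs from the first term by a solution of the free Dirac equation with polynomial source. Such a solution is smooth.

In the gauge $x\cdot A=0$ the recursion is solved by

$$a_n=\frac{-1}{n+N}H\cdots\frac{-1}{1+N}H\;1,\qquad A_\mu=\sum_{k\ge0}\frac{(x\cdot D)^kG_{x\mu}}{(k+2)\,k!}.\tag{10}$$

Here $N=x\cdot\partial$ counts the degree in $x$, and $G_{x\mu}=x^\nu G_{\nu\mu}$, with $D$ acting only on the field. The coefficient of $\ln(-x^2)$ in $s_\alpha$ is the Dirac trace

$$V_\alpha(x)=-\tfrac14\,{\rm tr}\left[\gamma_\alpha\not{D}\,U\,P_R\right].\tag{11}$$

The singular part of $F$ thus consists of poles at $t=0$ and of $F[V]\ln(-t^2)$. We write $\Phi=\Phi^{(1)}+\Phi^{(2)}$ accordingly and begin with the poles.

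A term of $s_\alpha$ whose fields have dimension $d$ has degree $d-3$ in $x$. Equation (7) differentiates it at most once, so only $d\le3$ can give a pole. From (10),

$$a_1=\tfrac12\sigma G+\tfrac14(x\cdot D)\sigma G-\tfrac i6\,x\cdot j+\dots$$

The nonlogarithmic singular terms of (9) are $\not{x}/x^4+i\!\not{A}/2x^2-\not{x}\,a_1/4x^2$. Using (3), we find for $d\le3$

$$s_\alpha=\frac{x_\alpha}{x^4}-\frac{\tilde G_{x\alpha}}{4x^2}-\frac{(x\cdot D)\tilde G_{x\alpha}}{8x^2}+\frac{i\left[(x\cdot D)G_{x\alpha}+x_\alpha\,x\cdot j\right]}{24x^2}-\frac{i}{24}j_\alpha\ln(-x^2).\tag{12}$$

Let a dot denote $D_0$, and introduce

$$e_\alpha=G_{0\alpha},\qquad\beta_\alpha=\tilde G_{0\alpha},\qquad X_{\mu\alpha}=\tilde G_{\mu\alpha}-2v_\mu\beta_\alpha,$$

$$Z_{\mu\alpha}=D_\mu e_\alpha+\dot G_{\mu\alpha}+g_{\mu\alpha}j_0+j_\mu v_\alpha-2v_\mu(\dot e_\alpha+j_\alpha+v_\alpha j_0).$$

The poles on the time axis are

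$$\begin{aligned}s_\alpha&\to\frac{v_\alpha}{t^3}-\frac{\beta_\alpha}{4t},\\ D_\mu s_\alpha&\to\frac{g_{\mu\alpha}-4v_\mu v_\alpha}{t^4}-\frac{2ie_\mu v_\alpha+X_{\mu\alpha}}{4t^2}-\frac{8i\dot e_\mu v_\alpha+3(D_\mu\beta_\alpha+\dot X_{\mu\alpha})-iZ_{\mu\alpha}}{24t}.\end{aligned}\tag{13}$$

For $E>0$, and with $\varepsilon=E+\kappa_0$,

$$\frac{2i}{\pi}\int dt\,\frac{e^{i\varepsilon t}}{(t-i0)^{n+1}}=-\frac{4(i\varepsilon)^n}{n!}.\tag{14}$$

We insert (13) and (14) in (6). By parity, $\gamma_5$ survives only in the terms with one dual tensor. Using $\langle\not{\Pi}\,O\rangle=m\langle O\rangle$ and $i\dot X=[\varepsilon,X]$, we arrive at

$$\boxed{\begin{aligned}\Phi^{(1)}(E)=\Big\langle\,&3m^2\gamma_0\,\varepsilon^2+\tfrac43(m-4\gamma_0\Pi_0)\,\varepsilon^3+4i\not{e}\,\varepsilon^2+4i\,\Pi^\mu\varepsilon\,e_\mu\gamma_0\\&-\Pi^\mu\{\varepsilon,X_{\mu\alpha}\}\gamma^\alpha\gamma_5+\tfrac83\Pi^\mu\dot e_\mu\gamma_0-\tfrac13\Pi^\mu Z_{\mu\alpha}\gamma^\alpha\\&+\left(-\tfrac12m^2\beta_\alpha+i\Pi^\mu(D_\mu\beta_\alpha)-2iG_{\nu\alpha}\beta^\nu\right)\gamma^\alpha\gamma_5\Big\rangle .\end{aligned}}\tag{15}$$

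This is a cubic in $E$ whose operators have dimension at most seven. It receives no tree-level correction at any order in $1/m$.

We turn to $\Phi^{(2)}$. For $E>0$ the Fourier transform of $\ln[-(t-i0)^2]$ is $-4\pi/E$. Differentiating with respect to $E$ gives

$$\boxed{\Phi^{(2)}(E)=\sum_{n\ge0}\frac{\tau_n}{E^{n+1}},\qquad\tau_n=-8i\left(i\frac{d}{dt}\right)^{n}F[V](t)\Big|_{t=0}.}\tag{16}$$

By (8), (10) and (11), each $\tau_n$ is a finite sum of local matrix elements, with no integral left to do. Equations (15) and (16) give the complete tree-level spectrum for $0<E<m/2$.

We now sum all derivatives in the terms of $V$ with fewest fields. In any gauge, $a=\sum_n\lambda^na_n$ satisfies

$$(\lambda\partial_\lambda+x\cdot\partial+\lambda\Box)\,a=h,\qquad h=\left[ix\cdot A+\lambda\left(2iA\cdot\partial+i(\partial\cdot A)+A^2+\tfrac12\sigma G\right)\right]a .$$

With $\bar u=1-u$, this is equivalent to

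$$a(\lambda,x)=1+\int_0^1\frac{du}{u}\left[e^{-\lambda u\bar u\Box_y}\,h(u\lambda,y)\right]_{y=ux},\tag{17}$$

since the operator on the left acts on the bracket as $u\,d/du$. In passing from $a$ to $U$, exponentials become the functions

$$C_k(z)=\sum_{n\ge0}\frac{z^n}{n!\,(n+k)!},\qquad C_k'=C_{k+1},\qquad C_1+zC_2=C_0 .$$

The rules are $e^{\lambda c}\to\frac14c\,C_1(cx^2/4)$ and $\lambda e^{\lambda c}\to\frac14C_0(cx^2/4)$.

One iteration of (17) in the gauge $\partial\cdot A=0$, where $\Box A=j$, gives

$$U^{[1]}=\int_0^1du\left[\tfrac18C_0\,\sigma G-\tfrac i4u\bar u\,C_1\,x\cdot j\right].\tag{18}$$

The fields are at $ux$, and the argument of $C_k$ is $-u\bar u\,x^2\Box/4$, with $\Box$ acting on the field. Let $f_{\mu\nu}=\frac12(D_\mu j_\nu-D_\nu j_\mu)$. To this order $\not{\partial}\,\sigma G=2i\not{j}$ and $\Box\,\sigma G=2\sigma f$, so the integrand of $V_\alpha$ is

$$\tfrac18u\bar uC_1(if+\tilde f)_{x\alpha}-\tfrac i8uC_0\,j_\alpha-\tfrac{i}{16}(u\bar u)^2C_2\,x_\alpha x^\nu\Box j_\nu+\tfrac i8u\bar uC_1\left(j_\alpha+u\,x^\nu\partial_\alpha j_\nu\right).$$

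We substitute $x^\nu\partial_\alpha j_\nu=dj_\alpha/du-2f_{x\alpha}$ and integrate by parts. In covariant form the result is

$$\boxed{V^{j}_\alpha=\int_0^1du\,u\bar u\left\{-\tfrac i4C_0\,j_\alpha+\tfrac18C_1\left[\tilde f+i(1-2u)f\right]_{x\alpha}-\tfrac{i}{16}u\bar u\,C_2\,x_\alpha x^\nu D^2j_\nu\right\}.}\tag{19}$$

Thus the part of $V$ linear in the field depends only on the current. Reordering the derivatives changes (19) by terms of type $Gj$, meaning products of a field strength and a current with any number of derivatives.

Up to such terms, the quadratic part of $V-V^j$ is determined by its value on pairs of source-free plane waves. We may take generic complex null momenta and definite dualities, $\tilde G^\pm=\pm iG^\pm$.

Waves of equal duality do not contribute. Such a pair extends at second order to a field of that same duality, and any such field has $j=0$ by the Bianchi identity. Suppose $\tilde G=-iG$, so that $\sigma G\,P_R=0$. Two tensors of equal duality obey $G_{x\rho}G'_x{}^{\rho}=\frac14x^2G_{\mu\nu}G'^{\mu\nu}$. In the gauge $x\cdot A=0$, both $A^2$ and

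$$\partial\cdot A=i\int_0^1du\,u^2\,[A^\mu(ux),G_{x\mu}(ux)]$$

are therefore divisible by $x^2$. The same then holds for $a_1P_R$ and $UP_R$. Since $HU=0$, the lowest Taylor term of $UP_R$ is a harmonic polynomial divisible by $x^2$, and must vanish. Hence $UP_R=0$ and $V=0$. For the other duality the same argument gives $UP_L=0$. Writing the propagator as $\not{\Pi}^{-2}\not{\Pi}$, with the derivative on the right, again gives $V=0$.

Two waves of opposite duality can be given a common null polarization $\ell$, orthogonal to both momenta, as is usual for helicity amplitudes. Then $A_\mu=\ell_\mu\phi$ solves the Yang–Mills equations exactly. With $\xi=\ell\cdot x$, the source in (17) reduces to $h=i[(\xi+\lambda\not{\partial}\not{\ell})\phi]\,a$. Because $\not{\ell}\not{\partial}\not{\ell}\,\phi=0$, the second iteration is

$$a^{[2]}=-\int_0^1\!du_1\!\int_0^{u_1}\!du_2\;e^{-2\lambda w\eta}\left[\xi^2+\lambda\xi(\not{\partial}_1+\not{\partial}_2)\not{\ell}\,\right]\phi(u_1x)\phi(u_2x).$$

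Here $w=\bar u_1u_2$, $\eta=\partial_1\cdot\partial_2$, and $\partial_i$ acts on the $i$-th field. With $-w\eta x^2/2$ as the argument of $C_k$,

$$U^{[2]}=\int_0^1\!du_1\!\int_0^{u_1}\!du_2\left[\tfrac12w\eta\,C_1\xi^2-\tfrac14C_0\,\xi(\not{\partial}_1+\not{\partial}_2)\not{\ell}\,\right]\phi(u_1x)\phi(u_2x).\tag{20}$$

Since $\not{\ell}\,U^{[1]}=0$, we have $\not{V}P_R=-\frac12\not{\partial}\,U^{[2]}P_R$. Label the waves also by their duality. For any vector $y$, (3) gives

$$\not{\partial}_-\!\not{\ell}\,P_R=0,\qquad\not{y}\not{\partial}_+\!\not{\ell}\,P_R=2\left(y\cdot\partial_+\not{\ell}-y\cdot\ell\not{\partial}_+\right)P_R .$$

After differentiating (20), the fields occur only in the combination

$$\Theta_{\mu\alpha}\equiv G_{\mu\rho}(u_1x)\,G_\alpha{}^\rho(u_2x)=\eta\,\ell_\mu\ell_\alpha\,\phi(u_1x)\phi(u_2x).$$

As $V$ vanishes at lower order in these fields, the change of gauge back to $x\cdot A=0$ has no effect. We find

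$$\boxed{\begin{aligned}V^{GG}_\alpha=\frac14\sum\int_0^1\!du_1\!\int_0^{u_1}\!du_2\,\Big\{&\left[u_-C_0-wC_1(2+x\cdot D_+)\right]\Theta_{x\alpha}\\&+\left[w^2\eta\,C_2\,x_\alpha+wC_1(D_+-u_1D_1-u_2D_2)_\alpha\right]\Theta_{xx}\Big\}.\end{aligned}}\tag{21}$$

The sum runs over the assignments $(1,2)=(+,-)$ and $(-,+)$, and now $\eta=D_1\cdot D_2$. Altogether,

$$V=V^j+V^{GG}+O(Gj,\,G^3),\tag{22}$$

where the remainder is fixed by (10) and (11).

As an application we extract the most singular term, $m^2\Lambda^{n+3}/E^{n+1}$, at each order in the hadronic scale $\Lambda$. It comes from the first term of (7) in the static limit, where $\kappa_0$ and overall time derivatives can be dropped. Its spin-independent part is $\tau_n^{\rm SI}=-12\,i^{n+1}m^2\langle\partial_t^nV_0(tv)\rangle_{t=0}$. On the axis the two kernels become

$$V_0^j=-\frac i4\int_0^1du\,u\bar u\,C_1\,j_0,$$

$$V_0^{GG}=\frac t4\sum\int_0^1\!du_1\!\int_0^{u_1}\!du_2\left[(u_--2w)C_0-wC_1\,t(u_1-u_2)\,v\cdot D_1\right]e^{t(u_1-u_2)v\cdot D_1}\,\Theta_{00},$$

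with all fields now at the origin. Parity and the symmetry $\bar u_1\leftrightarrow u_2$ replace $u_-$ by $1/2$. The integral of $w^k(u_1-u_2)^l$ is $k!^2\,l!/(2k+l+2)!$. Hence, up to the remainder in (22) and relative corrections of order $\Lambda/m$,

$$\begin{aligned}\tau_n^{\rm SI}=-3m^2\Big\langle&\frac{1+(-1)^n}{4(n+1)(n+3)}\left(\frac{D^2}{4}\right)^{n/2}j_0\\&+i^{n+1}\!\!\sum_{2k+l=n-1}\left[\frac1{2(n+1)}-\frac{k+1}{(n+2)(n+3)}\right]\left(-\frac\eta2\right)^k(v\cdot D_1)^l\,\Theta_{00}\Big\rangle .\end{aligned}\tag{23}$$

Here and below $\Theta=\Theta^{+-}+\Theta^{-+}$, the symmetric traceless part of $G_{\mu\rho}G_\alpha{}^\rho$. At order $1/m^6$, for example, the two-gluon term is

$$\tau_3^{\rm SI}=\frac{m^2}{80}\left\langle\left[7D_1\cdot D_2-22(v\cdot D_1)^2\right]\Theta_{00}\right\rangle .$$

*3. Discussion.* Our variable $E$ is fixed by the lepton momenta, as in [3]. It differs from the $u$ quark energy used in [2], and so does the spectrum at order $1/m^2$.

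We first compare with the known low orders. Let $\mu_\pi^2,\mu_G^2,\rho_D^3,\rho_{LS}^3$ be the usual parameters defined with spatial derivatives. To order $\Lambda^3$ the equations of motion give

$$\langle\gamma_0\kappa_0\rangle=\frac{\mu_\pi^2-\mu_G^2}{2m},\qquad\langle\kappa_0\rangle=m\left(1-\langle1\rangle\right)=\langle\gamma_0\kappa_0\rangle+\frac{\rho_D^3+\rho_{LS}^3}{2m^2},$$

$$\langle\not{\beta}\gamma_5\rangle=\mu_G^2,\qquad\langle j_0\rangle=2\langle i\kappa\cdot e\rangle=2\rho_D^3,\qquad\langle\kappa^\mu\tilde G_{\mu\alpha}\gamma^\alpha\gamma_5\rangle=-\rho_{LS}^3 .$$

With $\langle\gamma_0\rangle=1$, equations (15) and (16) reduce to

$$\begin{aligned}\Phi={}&3m^2E^2-4mE^3+\mu_\pi^2\left(3mE-6E^2-\frac{10E^3}{3m}\right)+\mu_G^2\left(-\frac{m^2}2-mE+6E^2+\frac{10E^3}{3m}\right)\\&+\rho_D^3\left(-\frac{m^2}E+\frac{4m}3+4E+\frac{2E^2}m-\frac{2E^3}{3m^2}\right)+\rho_{LS}^3\left(2E+\frac{2E^2}m-\frac{2E^3}{3m^2}\right)+\dots\end{aligned}\tag{24}$$

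The same expression follows on integrating the structure functions of [3] and eq. (22) of [4] over the hadronic mass, for a massless final quark.

The inverse powers can be tested one order further. From (19) and (21),

$$V_\alpha=-\tfrac i{24}j_\alpha+\tfrac1{48}\left[-i(x\cdot D)j_\alpha+\tilde f_{x\alpha}+\Theta^{+-}_{x\alpha}+3\Theta^{-+}_{x\alpha}\right]+O(x^2).$$

In the basis of Fael, Mannel and Vos [14], to order $\Lambda^4$,

$$m\langle\not{j}\,\rangle=2m\tilde\rho_D^3+r_G^4+s_B^4-\tfrac14s_{qB}^4,\qquad\langle\Theta_{00}\rangle=\tfrac14r_G^4-r_E^4,$$

$$\langle\tilde f_{0\alpha}\gamma^\alpha\gamma_5\rangle=s_B^4-\tfrac14s_{qB}^4,\qquad\langle(\Theta^{-+}-\Theta^{+-})_{0\alpha}\gamma^\alpha\gamma_5\rangle=\tfrac12s_B^4-s_E^4 .$$

Equation (16) then gives

$$\begin{aligned}\tau_0&=-m^2\tilde\rho_D^3+m\left[\tfrac23(r_E^4-r_G^4)-\tfrac13s_E^4+\tfrac1{24}s_{qB}^4\right],\\ \tau_1&=m^2\left[\tfrac18r_G^4-\tfrac12r_E^4-\tfrac18s_B^4+\tfrac1{12}s_E^4+\tfrac1{48}s_{qB}^4\right].\end{aligned}\tag{25}$$

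A small final quark mass $m_q$ cuts off the energy integral at $E\sim m_q$. Near that end $(q^2/m^2)^k\simeq1-2kE/m$. The $k$-th moment of $q^2/m^2$, in units of $\Gamma_0$, must therefore contain

$$\frac1{m^5}\left(-8\tau_0+\frac{16k}{m}\tau_1\right)\ln\frac{m_q^2}{m^2}.$$

This reproduces all the logarithms that diverge as $m_q\to0$ in eqs. (4.10)–(4.13) and (A.15) of [14], which cover $k=0,\dots,4$. We have not compared the dimension-seven part of (15), or any dimension-eight term, with published coefficients.

Distributions concentrated at the two ends of the spectrum are not included in our result. Those at $E=m/2$ come from the step function in (1) and are governed by the shape function [15]. By (2), they play no role below the charm threshold. Those at $E=0$ come from the smooth part of the propagator and from four-quark operators [13]. In the rate integrated up to a cut $E_c<m/2$ they amount to a single constant $K$:

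$$\frac{m^5}{16\Gamma_0}\,\Gamma(E<E_c)=K+\int_0^{E_c}\Phi^{(1)}dE+\tau_0\ln\frac{E_c}{m}-\sum_{n\ge1}\frac{\tau_n}{nE_c^n}.\tag{26}$$

The series is an expansion in $\Lambda/E_c$. We make no claim about its convergence or about violations of duality. Radiative corrections [7,8] leave (2) intact, but they must be added to (15) and (16) before $V_{ub}$ is extracted. The $Gj$ and $G^3$ terms, which start at dimensions eight and nine respectively, are determined by (16), but we have not written them out.

To summarize, all non-negative powers of $E$ in the tree-level spectrum are contained in the finite expression (15). Every other power correction between the endpoints is generated by the single function $V$. That function contains neither purely kinetic terms nor terms linear in a source-free gluon field, and its one-current and two-gluon parts are given at every order by (19) and (21).
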